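\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.05in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Inv}{Inv}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\unr}{\textup{unr}}

\title{One resolvent recovers the reduction type of a hyperelliptic curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The valuation of the $j$-invariant detects potentially good reduction of an elliptic curve, and counts the components of a multiplicative fibre. Cowland Kellock proved that a finite list of absolute invariants plays the same role for hyperelliptic curves of any genus $g\geq 2$ over local fields of odd residue characteristic. We give a short proof of this theorem. Our invariants are the coefficients of one product of linear polynomials, taken over the Rosenhain forms of the curve. Their valuations define one inequality, whose lexicographically largest solution gives the cluster picture of a Rosenhain form. To verify this, it suffices to reduce the product modulo the maximal ideal. A separate final section shortens the proof for the original list of invariants.
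\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Much of the local arithmetic of a semistable curve is governed by the dual graph of the special fibre of its minimal regular model. For an elliptic curve $E$ with multiplicative reduction, this graph is a cycle of length $-\ord(j_E)$, so it can be found from the coefficients of any equation for $E$. This paper concerns the corresponding statement for hyperelliptic curves.

Write a hyperelliptic curve $C$ of genus $g$ as $Y^2=f(X,Z)$, where $f$ is a binary form of degree $d=2g+2$ with coefficients $a_0,\dots,a_d$. An \textit{invariant} of weight $k$ is a polynomial $I\in\Z[a_0,\dots,a_d]$ satisfying $I(f\circ M)=\det(M)^kI(f)$ for $M\in\textup{GL}_2$. The ratio $A$ of two invariants of equal weight is an \textit{absolute invariant}; its value $A(C)$ depends only on the geometric isomorphism class of $C$. We give a new proof of the following result of Cowland Kellock (\cite{CK} Theorem 1.1).

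\begin{theorem}[=Corollary \ref{maincor}]\label{main}
For each $g\geq 2$ there is an explicit finite list of absolute invariants, depending only on $g$, with the following property. If $C$ is a hyperelliptic curve of genus $g$ over a local field $K$ of odd residue characteristic, then the valuations of these invariants at $C$ determine the dual graph of the special fibre of
\begin{enumerate}[(i)]
\item the minimal regular model of $C/K^{\unr}$, when $C/K$ is semistable;
\item the potential stable model of $C$, whether or not $C/K$ is semistable.
\end{enumerate}
\end{theorem}

The list is quick to describe. Each ordering $\sigma\in S_d$ of the branch points gives a Rosenhain form $y^2=\prod_{i=1}^{d-1}(x-z_i^\sigma)$ of $C$, by moving the first, second and last points to $0$, $1$ and $\infty$. We take the coefficients of the resolvent
\[
\Phi(U)=\prod_{\sigma\in S_d}\Big(1+\sum_{1\leq i<j<d}(z_j^\sigma-z_i^\sigma)\,U_{ij}\Big).
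\]
The dual graphs can be read off from the numbers $\ord(z_j^\sigma-z_i^\sigma)$ for any one $\sigma$. So we need only recover the valuations of the coefficients of one factor of $\Phi$ from those of the product. Lemma \ref{key} does this, using only the fact that polynomials over the residue field form an integral domain.

In genus $2$, the stable reduction type was expressed through Igusa invariants by Mestre \cite{mestre} and Liu \cite{liu}. Helminck \cite{helminck} recovered the tree of roots of a polynomial of any degree from the Newton polygons of a family of resolvents indexed by weighted graphs. The coefficients of these resolvents are not invariants of binary forms. Helminck, El Maazouz and Kaya \cite{HEK} set up a framework for the problem with invariants of binary forms and solved it for quintics. The only earlier proof of Theorem \ref{main} that we know is the one in \cite{CK}. It attaches invariants to every possible tree of roots and every ordering of the distances in that tree. It then controls cancellation by the rearrangement inequality, finds the distances one at a time, and rebuilds the tree by a second induction. Our proof of Theorem \ref{main} needs none of these steps and quotes no result from \cite{CK}. The price is that our invariants are much larger (Remark \ref{size}). As in \cite{CK}, the passage from the roots of an equation to the dual graph is taken from \cite{m2d2}.

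The tools have their own history. The polynomial $\Phi$ is the Chow form of a zero-cycle, a classical device whose tropical aspects are studied by Fink \cite{fink}. Describing trees of projective lines by cross-ratios is also classical \cite{GHP}. The closest result to Lemma \ref{key} is due to Kubo (\cite{kubo} \S3), who recovers a multiset of points of $\mathbb{R}^r$ from the max-plus analogues of the coefficients of such a product, by counting the points in an orthant. Lemma \ref{key} is a valued-field form of that orthant test and could be deduced from his argument together with Gauss's lemma; we prove it directly. Separating max-plus invariants for general permutation groups were constructed by Derksen \cite{derksen}.

\subsection{Layout of the paper}
In \S\ref{clusters} we recall how the roots of an equation give the dual graph. In \S\ref{invariants} we define the invariants, and in \S\ref{determining} we prove Theorem \ref{main} together with an explicit reconstruction rule. The last section, \S\ref{original}, is not needed for Theorem \ref{main}. It gives a short proof that the particular list of \cite{CK} has the same property.

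\subsection{Notation and terminology}
Throughout, we write
\begin{center}
\begin{tabular}{ll}
$K$ & for a local field of odd residue characteristic;\\
$\bar K$, $K^{\unr}$ & for its algebraic closure and maximal unramified extension;\\
$\ord$ & for the valuation $\bar K\to\Q\cup\{\infty\}$ with $\ord(K^\times)=\Z$;\\
$C$ & for a hyperelliptic curve over $K$ of genus $g\geq 2$;\\
$d$, $n$ & for $2g+2$ and $d!$;\\
$P$ & for the set of pairs $(i,j)$ with $1\leq i<j<d$, in lexicographic order.
\end{tabular}
\end{center}
For $m\in\Z_{\geq0}^P$ and $t\in\Q^P$, put $|m|=\sum_\nu m_\nu$, $m\cdot t=\sum_\nu m_\nu t_\nu$ and $U^m=\prod_\nu U_\nu^{m_\nu}$. The \textit{dual graph} of a model means that of its geometric special fibre, with each vertex labelled by the geometric genus of its component.

\section{Cluster pictures and dual graphs}\label{clusters}

Both graphs in Theorem \ref{main} come from one graph with edge lengths. We use the standard facts on stable models in \cite{liubook} \S\S10.3--10.4.

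\begin{definition}
Choose a finite extension $L/K$ over which $C$ is semistable. Let $\Gamma_C$ be the dual graph of the stable model of $C/L$, where a node with local equation $uv=c$ gives an edge of length $\ord(c)$.
\end{definition}

The stable model is unique and commutes with extension of $L$, so $\Gamma_C$ depends only on the isomorphism class of $C$ over $\bar K$. Forgetting the lengths gives the graph in Theorem \ref{main}(ii). If $C/K$ is semistable, we may take $L=K$. The minimal regular model then replaces each node of length $\ell$ by a chain of $\ell-1$ projective lines, so subdividing $\Gamma_C$ into edges of length $1$ gives the graph in Theorem \ref{main}(i). It therefore suffices to determine $\Gamma_C$.

\begin{definition}[From \cite{m2d2} \S1]
Let $\mathcal R\subset\bar K$ be finite. A \textit{cluster} is a non-empty intersection of $\mathcal R$ with a disc. The maximal clusters strictly contained in a cluster are its \textit{children}, and it is their \textit{parent}. A cluster is \textit{odd} or \textit{even} according to its size, and an even cluster with no odd child is \textit{\"ubereven}. If $|\s|>1$, the \textit{depth} of $\s$ is $\min_{r,r'\in\s}\ord(r-r')$. If moreover $\s\neq\mathcal R$, then $\delta_\s$ is the depth of $\s$ minus that of its parent. When $|\mathcal R|=2g+1$, a cluster is \textit{principal} if it has size at least $3$ and no child of size $2g$.
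\end{definition}

These data form the \textit{cluster picture}. Any point of a disc is a centre of it, so the cluster picture depends only on the numbers $\ord(r-r')$.

\begin{theorem}[\cite{m2d2} Theorem 8.5, in odd degree]\label{ddmm}
Let $y^2=c\prod_{r\in\mathcal R}(x-r)$, with $|\mathcal R|=2g+1\geq5$, be a semistable curve over $K$. The dual graph of its minimal regular model over $K^{\unr}$ is as follows. An \"ubereven principal cluster $\s$ gives two vertices $v_\s^+,v_\s^-$ of genus $0$. Any other principal cluster $\s$ gives one vertex $v_\s=v_\s^+=v_\s^-$ of genus $\lfloor(o_\s-1)/2\rfloor$, where $o_\s$ is its number of odd children. For each principal $\s$ there are the following chains, whose inner vertices have genus $0$:
\begin{itemize}
\item one of $\delta_{\s'}/2$ edges from $v_{\s'}$ to $v_\s$, for each odd principal child $\s'$;
\item two of $\delta_{\s'}$ edges, from $v_{\s'}^{\pm}$ to $v_\s^{\pm}$, for each even principal child $\s'$;
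\item one of $2\delta_{\s'}$ edges from $v_\s^-$ to $v_\s^+$, for each child $\s'$ of size $2$;
\item one of $2\delta_\s$ edges from $v_\s^-$ to $v_\s^+$, if $|\s|=2g$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{graph}
If $C$ is isomorphic over $\bar K$ to $y^2=\prod_{i=1}^{d-1}(x-z_i)$, then the numbers $\ord(z_j-z_i)$, for $(i,j)\in P$, determine $\Gamma_C$.
\end{corollary}

\begin{proof}
Choose a finite extension $L/K$ over which $C$ is semistable and over which the $z_i$ and the isomorphism are defined. Let $e$ be its ramification degree. Theorem \ref{ddmm} applies over $L$, with all depths multiplied by $e$. We obtain $\Gamma_C$ from the resulting graph by giving each edge length $1/e$ and suppressing the vertices of genus $0$ and valency $2$. The chain lengths are linear in the depths, so $e$ cancels.
\end{proof}

\section{The absolute invariants}\label{invariants}

Factor $f=\prod_{i=1}^d(\alpha_iX-\beta_iZ)$ and put $[i\,j]=\alpha_j\beta_i-\alpha_i\beta_j$. The discriminant of $f$ is $D=\prod_{i<j}[i\,j]^2$, and it is non-zero when $f$ defines $C$. For $1\leq i<d$, set
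\[
z_i=\frac{[i\,1]\,[2\,d]}{[i\,d]\,[2\,1]}.
\]
This is the image of the $i$-th branch point under the M\"obius transformation that sends the first, second and last branch points to $0$, $1$ and $\infty$. For $\sigma\in S_d$, define $z_i^\sigma$ by applying $\sigma$ to every index on the right. A double cover of $\mathbb P^1$ over $\bar K$ is determined by its branch points, so for every $\sigma$ the curve $C$ is isomorphic over $\bar K$ to
\begin{equation}\label{rosenhain}
y^2=\prod_{i=1}^{d-1}(x-z_i^\sigma).
\end{equation}

\begin{definition}[Absolute invariants]\label{def}
For $m\in\Z_{\geq0}^P$ with $|m|\leq n$, define $A_m$ by
\[
\Phi(U)=\prod_{\sigma\in S_d}\Big(1+\sum_{(i,j)\in P}(z_j^\sigma-z_i^\sigma)\,U_{ij}\Big)=\sum_{|m|\leq n}A_mU^m.
\]
\end{definition}

\begin{lemma}\label{areinvariants}
Each $A_m$ is an absolute invariant, with a power of $D$ as denominator. In particular, $A_m(C)$ is defined for every $C$.
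\end{lemma}

\begin{proof}
Regard the $\alpha_i$ and $\beta_i$ as indeterminates. By construction, $A_m$ is symmetric in the $d$ pairs $(\alpha_i,\beta_i)$ and homogeneous of degree $0$ in each, and its denominator is a product of brackets. So for large $k$ the function $D^kA_m$ is a polynomial over $\Z$, symmetric in the pairs and homogeneous of the same degree in each. By the fundamental theorem on symmetric polynomials, it lies in $\Z[a_0,\dots,a_d]$. A substitution $M\in\textup{GL}_2$ multiplies every bracket by $\det(M)$, and hence fixes $A_m$. Thus $D^kA_m$ is an invariant of the same weight as $D^k$.
\end{proof}

\section{Reading the dual graph from the absolute invariants}\label{determining}

The reconstruction rule is the following.

\begin{theorem}\label{rule}
The inequality
\begin{equation}\label{ineq}
\min_{|m|<n}\big(\ord(A_m(C))-m\cdot t\big)\ \leq\ \min_{|m|=n}\big(\ord(A_m(C))-m\cdot t\big)
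\end{equation}
has a lexicographically largest solution $t\in\Q^P$. For this solution there is a $\sigma\in S_d$ such that
\[
t_{ij}=\ord(z_j^\sigma-z_i^\sigma)\qquad\textup{for all }(i,j)\in P.
\]
\end{theorem}

Before proving it, we deduce Theorem \ref{main}.

\begin{corollary}\label{maincor}
The valuations $\ord(A_m(C))$, for $|m|\leq n$, determine $\Gamma_C$. Hence they determine the dual graph of the potential stable model of $C$ and, when $C/K$ is semistable, that of the minimal regular model of $C/K^{\unr}$.
\end{corollary}

\begin{proof}
The inequality \eqref{ineq} involves only these valuations. By Theorem \ref{rule}, they therefore give the valuations of the root differences of one of the equations \eqref{rosenhain}. Now apply Corollary \ref{graph}.
\end{proof}

Theorem \ref{rule} rests on one lemma about products of linear polynomials.

\begin{lemma}\label{key}
Let $b_{s\nu}\in\bar K^\times$ for $1\leq s\leq n$ and $\nu\in P$, and write
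\[
\prod_{s=1}^n\Big(1+\sum_{\nu\in P}b_{s\nu}U_\nu\Big)=\sum_{|m|\leq n}B_mU^m.
\]
For $t\in\Q^P$, the following are equivalent:
\begin{enumerate}[(a)]
\item the minimum of $\ord(B_m)-m\cdot t$ is attained at some $m$ with $|m|<n$;
\item for some $s$, we have $\ord(b_{s\nu})\geq t_\nu$ for all $\nu\in P$.
\end{enumerate}
\end{lemma}

\begin{proof}
After replacing each $U_\nu$ by $U_\nu/c_\nu$, where $c_\nu\in\bar K$ has valuation $t_\nu$, we may assume that $t=0$. Divide the $s$-th factor by one of its coefficients of least valuation, and reduce modulo the maximal ideal. This gives a non-zero polynomial $\ell_s$ of degree at most $1$ over the residue field. Condition (b) says that some $\ell_s$ has a non-zero constant term.

The product $\ell_1\cdots\ell_n$ is non-zero and is the reduction of a scalar multiple of $\sum B_mU^m$. Its monomials are therefore exactly the $U^m$ for which $\ord(B_m)$ is least. So (a) says that $\ell_1\cdots\ell_n$ has a term of degree less than $n$. The lowest degree in a product is the sum of the lowest degrees in the factors, so this happens if and only if some $\ell_s$ has a non-zero constant term.
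\end{proof}

\begin{proof}[Proof of Theorem \ref{rule}]
Let $t^\sigma\in\Q^P$ have entries $\ord(z_j^\sigma-z_i^\sigma)$. By Lemma \ref{key}, a vector $t$ satisfies \eqref{ineq} if and only if, for some $\sigma$, we have $t\leq t^\sigma$ in every coordinate. The lexicographically largest of the finitely many vectors $t^\sigma$ is therefore the lexicographically largest solution.
\end{proof}

This completes the proof of Theorem \ref{main}.

\begin{remark}\label{size}
The rule is effective. The solution set of \eqref{ineq} is a union of explicit rational polyhedra, one for each $m$ with $|m|<n$ and $A_m(C)\neq0$. So $t$ is found by finitely many linear programs, and Theorem \ref{ddmm} then gives the graph. The list has $\binom{n+|P|}{|P|}$ entries, where $|P|=g(2g+1)$, and these have degree up to $n=(2g+2)!$ in the root differences. For computation, the invariants of \cite{CK} are preferable, since their degrees grow polynomially in $g$.
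\end{remark}

\begin{example}
Definition \ref{def} also makes sense for an elliptic curve $E$, where $d=4$. The numbers $z_3^\sigma$ are the six Legendre parameters of $E$, each taken four times. Setting $U_{12}=U_{23}=0$ and $U_{13}=-V$ turns $\Phi$ into
\[
\Big((V^2-V+1)^3-\frac{j_E}{256}\,V^2(V-1)^2\Big)^4.
\]
Thus $\Phi$ generalises the sextic that relates the Legendre parameter to the $j$-invariant.
\end{example}

\begin{example}
Let $p$ be an odd prime, and take $C:y^2=x(x-p)(x-1)(x-1-p^2)(x+1)$ over $\Q_p$. The largest $t^\sigma$ comes from the ordering $(0,\,1+p^2,\,p,\,-1,\,\infty,\,1)$ of the branch points, so Theorem \ref{rule} returns
\[
(t_{12},t_{13},t_{14},t_{15},t_{23},t_{24},t_{25},t_{34},t_{35},t_{45})=(0,3,2,2,0,0,0,2,2,2).
\]
The only principal cluster is $\s=\{z_1,z_3,z_4,z_5\}$, with $\delta_\s=2$. It has the child $\s'=\{z_1,z_3\}$, with $\delta_{\s'}=1$. Hence $\Gamma_C$ is a vertex of genus $0$ carrying loops of lengths $4$ and $2$.
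\end{example}

\section{The original list of absolute invariants}\label{original}

In \cite{CK}, Theorem \ref{main} is proved for a different list, by a recursion (Theorem 7.1 and Corollary 7.2 there). We finish with a short proof for that list. The recursion and the idea of comparing summands are Cowland Kellock's. The main saving is that an identity between cross-ratios replaces the inductive reconstruction of the tree.

We first recall the list. Let $Q$ be the set of unordered pairs $q=ij|kl$ of disjoint two-element subsets $\{i,j\},\{k,l\}$ of $\{1,\dots,d\}$, and put
\[
u_q=\frac{[i\,k][i\,l][j\,k][j\,l]}{[i\,j]^2[k\,l]^2}.
\]
The \textit{stable model tree} of an equation of degree $d$ with roots $x_1,\dots,x_d$ has the clusters as vertices. Each cluster $\s\neq\mathcal R$ is joined to its parent, by an edge of length $\delta_\s$ if $|\s|>1$, and $\mathcal R$ is suppressed if it has valency $2$. The leaves are labelled $1,\dots,d$.

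Take any such tree $T$, with any labelling of its leaves and any positive rational lengths on its inner edges. Let $\delta_T(ij|kl)$ be the distance between the path from $i$ to $j$ and the path from $k$ to $l$, which is $0$ if they meet. Let $E_s\subseteq Q$ be the set where $\delta_T$ takes one of its $s$ largest positive values. For $r\geq1$ at most the number of these values, call $E=(E_1,\dots,E_r)$ a \textit{flag}, and put
\[
R_E=\prod_{s=1}^r\prod_{q\in E_s}u_q.
\]
Let $\Inv_E$ be the sum of the distinct $S_d$-conjugates of $R_E$. These are the finitely many invariants $\Inv_{T,I,r}$ of \cite{CK} Definition 4.4, where $I$ is the ordering of the distances in $T$. The proof of Lemma \ref{areinvariants} applies to them unchanged.

\begin{theorem}\label{oldlist}
The valuations $\ord(\Inv_E(C))$, as $E$ runs over all flags, determine $\Gamma_C$.
\end{theorem}

Label the branch points of $C$, and put $w(q)=-\frac12\ord(u_q)$ and $\delta(q)=\max(0,w(q))$.

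\begin{lemma}\label{crossratio}
The function $\delta$ determines $\Gamma_C$. It equals $\delta_T$, where $T$ is the stable model tree of any equation of degree $d$ for $C$ over $\bar K$.
\end{lemma}

\begin{proof}
Consider the cross-ratio $\lambda=[i\,k][j\,l]/([i\,j][k\,l])$. The relation $[i\,k][j\,l]-[i\,j][k\,l]=[i\,l][j\,k]$ gives $u_{ij|kl}=\lambda(\lambda-1)$, so $\delta(ij|kl)=\max(0,-\ord(\lambda))$. Exchanging $j$ and $k$ inverts $\lambda$, whence
\[
\ord(\lambda)=\delta(ik|jl)-\delta(ij|kl).
\]
So $\delta$ gives the valuation of every cross-ratio of branch points. Now $z_1=0$ and $z_2=1$, and for $1<i<j<d$ both factors in $z_j-z_i=z_j(1-z_i/z_j)$ are such cross-ratios. The first claim follows from Corollary \ref{graph}.

For the second, assign a large depth $h$ to every singleton cluster, so that all edges of $T$ have lengths. The distance between leaves $i$ and $j$ is then $\rho_{ij}=2h-2\ord(x_i-x_j)$, and
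\[
-\ord(\lambda)=\tfrac12(\rho_{ik}+\rho_{jl}-\rho_{ij}-\rho_{kl}).
\]
If the paths from $i$ to $j$ and from $k$ to $l$ are disjoint, the right side is the length of the segment joining them. If they meet, it is at most $0$, by the triangle inequality through a common point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{oldlist}]
Let $\delta_1>\dots>\delta_N$ be the positive values of $\delta$, where possibly $N=0$, and put $\delta_{N+1}=0$. Put $F_0=\emptyset$ and $F_s=\{q:\delta(q)\geq\delta_s\}$ for $1\leq s\leq N$. Write $w(S)=\sum_{q\in S}w(q)$ for $S\subseteq Q$. By Lemma \ref{crossratio}, it suffices to find $N$ and all the $F_s$ and $\delta_s$, for some labelling of the branch points.

Suppose that $1\leq r\leq N+1$, and that $F_s$ and $\delta_s$, and hence $w(F_s)$, are known for $s<r$. For each flag of the form $E=(F_1,\dots,F_{r-1},E_r)$ we can compute
\[
B(E)=\frac{-\frac12\ord(\Inv_E(C))-\sum_{s<r}w(F_s)-w(F_{r-1})}{|E_r|-|F_{r-1}|}.
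\]
Each summand of $\Inv_E(C)$ is some $R_{\sigma E}$, and $-\frac12\ord(R_{\sigma E})=\sum_{s<r}w(\sigma F_s)+w(\sigma E_r)$. For $s<r$, every value of $w$ on $F_s$ exceeds every value off it. Also, $w-\delta_r$ is positive exactly on $F_{r-1}$. Therefore
\begin{equation}\label{compare}
w(\sigma F_s)\leq w(F_s)\quad(s<r),\qquad w(\sigma E_r)\leq w(F_{r-1})+(|E_r|-|F_{r-1}|)\,\delta_r,
\end{equation}
and so $B(E)\leq\delta_r$. In particular, if $r=N+1$ then no such flag has $B(E)>0$.

Now let $r\leq N$. Equality holds throughout \eqref{compare} exactly when $\sigma F_s=F_s$ for all $s<r$ and $\sigma E_r\subseteq F_r$. If $B(E)=\delta_r$, then some $\sigma$ must have this property. By Lemma \ref{crossratio}, $F=(F_1,\dots,F_r)$ is a flag, and for $E=F$ the property means that $\sigma F=F$. So $R_F$ is the only summand of least valuation in $\Inv_F(C)$, and $B(F)=\delta_r>0$.

The recursion is thus as follows. If no flag has $B(E)>0$, then $r=N+1$ and we stop. Otherwise $\delta_r$ is the maximum of $B$, and any flag attaining it with $|E_r|$ largest becomes $(F_1,\dots,F_r)$ after relabelling the branch points.
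\end{proof}

\end{document}
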